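# Laughlin order and universality in higher Landau levels with purely repulsive interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spin-polarized electrons in an arbitrary Landau level (LL), directly in the thermodynamic limit. We prove that every short-range pseudopotential model is reproduced, to any prescribed accuracy, by a smooth pair potential that is positive, strictly decreasing and of positive Fourier transform. The potential is the Coulomb interaction of a thick layer plus a relatively small short-range term. In particular, at $\nu=7/3$, and at $2n+1/3$ for every $n$, there are such potentials whose ground state is locally as close as desired to the Laughlin state. Their filling stays pinned, to the same accuracy, over a fixed range of chemical potential. We also show that thickness alone cannot produce the required pseudopotentials in the first excited LL.

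PACS numbers: 73.43.Cd, 73.43.-f

The fractional quantum Hall effect (FQHE) in the lowest LL is well described by the Laughlin and composite fermion states [1], and at filling 1/3 this description now has a rigorous basis. The hard-core model [2], whose only nonzero pseudopotential is $V_1$, has a gap uniform in system size [3,4]. The gap survives weak disorder [5].

In higher LLs the evidence is numerical and experimental. Belkhir and Jain [6] diagonalized systems of up to ten electrons. They found an incompressible Laughlin-like state at 7/3, strongest at finite thickness, found none at 12/5, and expected no FQHE beyond the first excited LL. Later calculations support the role of thickness [7], although the nature of the 7/3 state at small thickness remains disputed [8]. A plateau at 12/5 has since been observed [9]. Still higher LLs favor charge density waves [10].

All LLs can be mapped onto the lowest one [11], so the hard-core model can formally be written in any of them. For Dirac electrons it even arises from a contact repulsion [12]. In the ordinary first excited LL, however, no nonnegative potential has pseudopotentials close to it. With $t=r^2/4$, the numbers $V_1$ and $V_3$ are integrals of $V(r)$ against the weights

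$$te^{-t}\left[1+\tfrac12(2-t)^2\right],\qquad te^{-t}\left[\tfrac16t^2+\tfrac13(3-3t+\tfrac12t^2)^2\right].$$

The ratio of the second weight to the first is bounded away from zero. Hence $V_3/V_1$ is too, and the results of Refs. [3–5] do not apply.

We show that thickness removes this obstruction. For a repulsive potential of suitable shape, any LL reproduces the ground-state energies of any short-range model. The key step is that a thick-layer Coulomb interaction of large strength can make a potential monotone at almost no cost in correlation energy. The idea that a harmonic pseudopotential produces no correlations is due to Wójs and Quinn [13]. That is a symmetry statement about a finite system and a potential that grows with distance. Here we need a decaying potential in an infinite system. The limit we take resembles that of Lebowitz and Penrose [14], but the integrated strength of our potential diverges. The trial state must therefore suppress density fluctuations, which we do by adapting the correlated crystal of Lam and Girvin [15].

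We measure lengths in magnetic lengths and neglect LL mixing. The one-particle space of the $n$th LL is $L^2(\mathbb R)$, with guiding center $\mathbf R=(X,Y)=(x,-i\partial_x)$ and magnetic translations $T_{\mathbf a}$. We write $d\Gamma$ for second quantization and $c_m$ for the annihilator of the orbital of angular momentum $m$.

A state $\omega$ of the infinite system is *homogeneous* if it is gauge and translation invariant. Crystals are included through their translation averages. From now on $\nu=\omega(c_0^\dagger c_0)$ is the filling of the active level, so the total filling is $2n+\nu$.

For odd $m$, let $B_m$ annihilate a pair with relative angular momentum $m$ and with its center of mass in the lowest state. The number of such pairs per flux quantum, summed over center-of-mass states, is $P_m=2\omega(B_m^\dagger B_m)$. Since $B_m$ is a normalized combination of $(m+1)/2$ products $c_ic_{m-i}$, we have $0\le P_m\le m+1$. For pseudopotentials $v=(v_1,v_3,\dots)$ with $\|v\|=\sum(m+1)|v_m|<\infty$, define

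$$\mathcal H_v(\omega)=\sum_{m\ \rm odd}v_mP_m,\qquad e_v(\nu)=\min_\omega\mathcal H_v(\omega),$$

where the minimum is over homogeneous states of filling $\nu$. Then $|\mathcal H_v|\le\|v\|$, and $e_v$ is convex and thus continuous on $(0,1)$.

We model thickness by the interaction of Zhang and Das Sarma [16], and consider

$$V(r)=u(r)+W(r),\qquad W(r)=\frac{gd^3}{\sqrt{r^2+d^2}},\qquad \tilde W(q)=2\pi gd^3\,\frac{e^{-qd}}{q}. \tag{1}$$

Here $u$ is a radial Schwartz function, and a uniform background neutralizes $W$. The letter $u$ also denotes its sequence of odd pseudopotentials,

$$u_m=\int\frac{d^2q}{(2\pi)^2}\,\tilde u(q)\,L_n(q^2/2)^2L_m(q^2)e^{-q^2}. \tag{2}$$

For Schwartz $h$, put $\rho(h)=d\Gamma(h(\mathbf R))$, where $h(\mathbf R)=\int\tilde h(\mathbf q)e^{i\mathbf q\cdot\mathbf R}d^2q/(2\pi)^2$. The guiding-center structure factor is the positive measure $S$ defined by $\mathrm{Var}_\omega\,\rho(h)=(2\pi)^{-1}\int|\tilde h|^2dS$. The energy per flux quantum is

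$$\mathcal E_V(\omega)=\mathcal H_u(\omega)+\mathcal W(\omega),\qquad \mathcal W(\omega)=\tfrac12\int\tilde W(q)F_n(q)^2\,dS\ \ge0, \tag{3}$$

where $F_n=L_n(q^2/2)e^{-q^2/4}$ satisfies $|F_n|\le1$. We have dropped the self-energy and the interaction with filled levels, which only shift the chemical potential. A *ground state* minimizes (3) at fixed $\nu$, and $E_V(\nu)$ denotes the minimum. It is attained because $\mathcal W$ is a supremum of weakly continuous functionals.

Call $V$ *purely repulsive* if $V>0$, $V'(r)<0$ for $r>0$, and $\tilde V>0$.

**Theorem 1.** *Let $n\ge0$, $\|v\|<\infty$ and $\varepsilon>0$. There are $u$ and $g$ such that, for all sufficiently large $d$, the potential (1) is purely repulsive and*

$$E_V(\nu)\ge e_v(\nu)-\varepsilon\quad(0\le\nu\le1),\qquad E_V(\nu)\le e_v(\nu)+\varepsilon\quad(\varepsilon\le\nu\le1-\varepsilon).$$

*In the second range, every ground state of $V$ satisfies $\mathcal H_v(\omega)\le e_v(\nu)+2\varepsilon$.*

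By a *local observable* we mean a Hermitian polynomial $A$ in finitely many $c_m,c_m^\dagger$ that conserves particle number and angular momentum. Let $\omega_L(A)$ be its expectation in the spherical Laughlin state as the size tends to infinity. We show below that this limit exists.

**Theorem 2.** *There is a constant $\kappa>0$ with the following property. For every $n$, every $\delta>0$ and every finite set of local observables, there is a purely repulsive potential (1) such that:*

*(a) every ground state at $\nu=1/3$ has $P_1\le\delta$, and $|\omega(A)-\omega_L(A)|\le\delta$ for each of the observables;*

*(b) for $\delta\le\mu\le\kappa-\delta$, every minimizer of $E_V(\nu)-\mu\nu$ has $|\nu-1/3|\le\delta$.*

*The particle-hole conjugate statements hold at $\nu=2/3$.*

Energies here are in units of the hard-core coefficient. Parts (a) and (b) are infinite-system counterparts of the overlap and the cusp computed in Ref. [6]. The proof of Theorem 1 is self-contained. Theorem 2 also uses two estimates from Ref. [5], which we state when they are needed.

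We first construct the short-range term.

**Lemma 1.** *For every $v$ and $\varepsilon>0$ there is a radial Schwartz function $u$ with $\tilde u\ge0$ and $\|u-v\|\le\varepsilon$.*

*Proof.* By truncation we may assume that finitely many $v_m$ are nonzero. We seek a polynomial

$$t(x)=\sum_{m\ \rm odd}v_mL_m(x)+\sum_{m\ \rm even}t_mL_m(x)$$

divisible by $L_n(x/2)^2$. This requires $t$ and $t'$ to vanish at the $n$ simple zeros $x_j$ of $L_n(x/2)$. It suffices to show that these $2n$ conditions are linearly independent on the span of the even $L_m$.

Suppose $\sum_j[\alpha_jL_m(x_j)+\beta_jL_m'(x_j)]=0$ for all even $m$. The Laguerre generating function shows that

$$G(z)=\frac1{1-z}\sum_j\Big(\alpha_j-\frac{\beta_jz}{1-z}\Big)e^{-x_jz/(1-z)}$$

is odd. Its only possible singularity is at $z=1$, and oddness removes it. Since $G$ vanishes at infinity, $G\equiv0$. Independence of the exponentials then gives $\alpha_j=\beta_j=0$.

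Write $t(x)=\phi(x)L_n(x/2)^2$ and take $\tilde u=4\pi\phi(q^2)e^{-sq^2}$. By (2),

$$u_m=t(-\partial_s)\,\frac{s^m}{(1+s)^{m+1}}. \tag{4}$$

The sequence $s^m(1+s)^{-m-1}$ is analytic for $|s|<1/4$ with respect to the norm $\|\cdot\|$. As $s\to0$, the sequence (4) therefore converges in norm to the Laguerre coefficients of $t$, whose odd entries are the $v_m$.

Fix a small $s$ and add $Be^{-s'q^2}$ to $\tilde u$, with $B$ so large that the sum is nonnegative for all $s'\le s/2$. As $s'\to0$, the odd pseudopotentials of the added term tend in norm to those of a contact potential. These vanish by antisymmetry. ∎

For the hard-core model in the first excited LL one can use the identity

$$\tfrac18(x-6)^2(1-x/2)^2=\tfrac74L_0+L_1+L_2+\tfrac34L_4.$$

The potential for $7/3$ is thus explicitly

$$\tilde V(q)=\tfrac\pi2(q^2-6)^2e^{-sq^2}+2\pi gd^3e^{-qd}/q,$$

with $s$ small, then $g$ large, then $d$ large.

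We now turn to the thick-layer term. At fixed $m$ it adds a constant plus $-2gm+o(1)$ to the pseudopotentials as $d\to\infty$, which is not a small change. Its effect on the energy nevertheless disappears.

**Proposition 1.** *For fixed $u$ and $g>0$, the difference $E_{u+W}(\nu)-e_u(\nu)$ is nonnegative. It tends to zero as $d\to\infty$, uniformly on compact subsets of $(0,1)$.*

Nonnegativity follows from (3). For the upper bound we first cut a ground state of $u$ into cells of fixed charge. We then correlate the dipole moments of the cells.

If $p$ is a finite-rank projector and $\gamma=p\gamma p$ is a one-body density matrix, define

$$\lambda(\gamma)=\sum_{\alpha=1,2}\mathrm{tr}\,[\gamma R_\alpha(1-p)R_\alpha].$$

This measures how far a displacement takes the occupied orbitals out of the range of $p$.

**Lemma 2.** *Fix $u$, $\nu_0\in(0,1)$ and $\varepsilon>0$. There are a $K$-dimensional space $\mathfrak h_0$ of Schwartz functions, with projector $p$, and a unit vector $\psi\in\wedge^{N_0}\mathfrak h_0$, with one-body density matrix $\gamma$, such that the following holds. For each $\nu$ in a compact neighborhood of $\nu_0$ there is a rectangular lattice $\Lambda$, of cell area $\Omega=2\pi N_0/\nu$, for which:*

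*(i) the spaces $T_{\mathbf a}\mathfrak h_0$, $\mathbf a\in\Lambda$, are mutually orthogonal;*

*(ii) the translation average $\omega_\psi$ of the product of the translates of $\psi$ satisfies $\mathcal H_u(\omega_\psi)\le e_u(\nu)+\varepsilon$;*

*(iii) $K\lambda(\gamma)/\Omega\le\varepsilon$.*

*Proof.* We may assume that finitely many $u_m$ are nonzero. Let $\omega$ minimize $\mathcal H_u$ at a filling $\nu'$ slightly above $\nu_0$.

For small $\eta$, choose a real $\zeta\in C_c^\infty(-\frac12,\frac12)$ with $\sum_j\zeta(t+j(1-\eta))^2=1$ and $\zeta=1$ for $|t|\le\frac12-\eta$. Put $l'=(1-\eta)l$, where $l$ is large and $K_1=ll'/2\pi$ is an odd integer. The functions

$$f_j(x)=l'^{-1/2}\zeta(x/l)e^{2\pi ijx/l'},\qquad j\in\mathbb Z,$$

are orthonormal. Let $p_1$ project onto the span $\mathfrak h_1$ of those with $|j|<K_1/2$. Translation by $(0,l)$ sends $f_j$ to $f_{j+K_1}$. Translation along $x$ by at least $l$ gives disjoint supports. All these translates of $\mathfrak h_1$ are therefore orthogonal to it.

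Choose a smooth $0\le\theta\le1$, supported in $|t|<\frac12-\eta$ and equal to one for $|t|\le\frac12-2\eta$. Set $\Theta=\theta(X/l)\theta(Y/l)$. By Parseval's identity, the range of $\Theta$ lies in the closed span of all the $f_j$.

For $|j|>K_1/2$, the frequency $2\pi j/l'$ is at distance at least $\eta l$ from the support of $\theta(\cdot/l)$. Hence $\|\Theta^\dagger f_j\|$ decays faster than any power of $l+|j|$. The same argument applies to $R_\alpha\Theta$, which is a sum of operators of the same form multiplied by powers of $l$. Since $\|R_\alpha f_j\|\le C(l+|j|)$, we obtain

$$\|(1-p_1)\Theta\|_{HS}+\|(1-p_1)R_\alpha p_1\Theta\|_{HS}=O(l^{-\infty}). \tag{5}$$

Define a state of the cell by replacing each orbital $f\in\mathfrak h_1$ with $\Theta^\dagger f$ in the normal-ordered correlations of $\omega$. Any contraction defines a state in this way: dilate it to an isometry and leave the added modes empty.

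The one-body density matrix of the cell is $\nu'p_1\Theta\Theta^\dagger p_1$. By (5), it has $\lambda=O(l^{-\infty})$ and mean particle number $[\nu'+O(\eta)]l^2/2\pi$. At points $\mathbf y$ with $|y_\alpha|\le(\frac12-3\eta)l$, the operators $p_1$ and $\Theta^\dagger$ fix each of the finitely many orbitals in the translated $B_m$, up to $O(l^{-\infty})$. The local energy at those points thus agrees with that of $\omega$ to this accuracy, whatever the other cells contain.

The cell state is a mixture of vectors of definite particle number. Draw $N_c$ of them independently. Their fillings and interior energy densities are bounded uniformly in $l$. By Chebyshev's and Markov's inequalities, some draw reproduces both means within $O(N_c^{-1/2})$ and has average $\lambda=O(l^{-\infty})$.

Place the drawn vectors side by side along $x$. Let $\psi$ be their exterior product and $\mathfrak h_0$ the sum of their spaces. Take $\Lambda=l_x\mathbb Z\times l\mathbb Z$ with $l_x\ge N_cl$, which gives (i). At $l_x=N_cl$, the filling and energy are $\nu'$ and $e_u(\nu')$ up to $O(\eta+N_c^{-1/2})+O(l^{-\infty})$.

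Choose $\eta$ small and $N_c$ large, so that this filling exceeds $\nu_0$. Increasing $l_x$ then reaches every $\nu$ near $\nu_0$, and changes the energy by $O(\|u\|(\nu'-\nu_0)/\nu_0)$. Continuity of $e_u$ gives (ii). Taking $l$ large last gives (iii). ∎

The product state is not yet good enough. Its dipole fluctuations contribute to $\mathcal W$ an amount of order $g$, however large $d$ is. They can be removed because the longitudinal components of the dipole field commute with each other.

*Proof of Proposition 1.* Take the cells of Lemma 2 and group them into rectangular blocks $\mathcal B$ with sides $Md+O(1)$ and area $\Omega_B$. Call a cell *excited* if its state, always with $N_0$ particles, lies in $\mathcal K'=\psi^\perp$.

Every block will carry the same unit vector $\chi$. The number of excited cells in $\chi$ will be even and at most $r_0$, with $r_0$ independent of $d$. Let $\omega_d$ be the translation average of the resulting product state. Its filling is $\nu$. We let $d\to\infty$ with $M$ and $r_0$ fixed.

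If single-cell operators satisfy $\|U_{\mathbf a}\|\le1$ and $\langle\psi,U_{\mathbf a}\psi\rangle=0$, then

$$\sum_{\mathbf a\in\mathcal B}|\langle\chi,U_{\mathbf a}\chi\rangle|\le r_0,\qquad \Big\|\sum_{\mathbf a\in\mathcal B}U_{\mathbf a}\chi\Big\|\le Cd. \tag{6}$$

To see this, split $U_{\mathbf a}$ into a part that excites the cell, a part that de-excites it, and a part acting within $\mathcal K'$. The first two have zero expectation by parity, and their sums have norm at most $\sqrt{(r_0+1)|\mathcal B|}$ on $\chi$. The sum of the third parts has norm at most $r_0$.

A bounded group of cells contains an excitation with probability $O(d^{-2})$, on average over its position. Each $B_m$ can be approximated in norm using nearby cells and the empty orbitals orthogonal to all cells. Hence $P_m(\omega_d)\to P_m(\omega_\psi)$, and $\mathcal H_u(\omega_d)\to\mathcal H_u(\omega_\psi)$.

It remains to bound $\mathcal W$. Let $p_{\mathbf a}$ be the projector of cell $\mathbf a$, and let $\gamma_{\mathbf a}$ be its one-body density matrix in $\chi$. On the product state, $\rho(h)$ acts as

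$$\sum_{\mathbf a}d\Gamma(p_{\mathbf a}h(\mathbf R)p_{\mathbf a})+\sum_{\mathbf a}d\Gamma((1-p_{\mathbf a})h(\mathbf R)p_{\mathbf a}).$$

The term $\mathbf a$ of the second sum lowers the particle number of cell $\mathbf a$ and of no other cell. These terms therefore give vectors orthogonal to each other and to the first sum. Expanding in eigenvectors of $\gamma_{\mathbf a}$ and using Cauchy–Schwarz, each has squared norm at most $K\,\mathrm{tr}[\gamma_{\mathbf a}h(\mathbf R)^\dagger(1-p_{\mathbf a})h(\mathbf R)]$.

Let $U(\mathbf q)$ be $d\Gamma(pe^{i\mathbf q\cdot\mathbf R}p)$ minus its mean in $\psi$. Put

$$Z_{\mathbf q}=\sum_{\mathbf a\in\mathcal B}e^{i\mathbf q\cdot\mathbf a}U_{\mathbf a}(\mathbf q),\qquad \bar\rho(\mathbf q)=\langle\chi,d\Gamma(e^{i\mathbf q\cdot\mathbf R})\chi\rangle.$$

Different blocks are independent. Averaging over translations, with Poisson summation for the mean and Plancherel's identity for the variance, gives

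$$dS\le\frac{2\pi}{\Omega_B^2}\sum_{\mathbf G\ne0}|\bar\rho(\mathbf G)|^2\delta_{\mathbf G}+\frac{2\pi}{\Omega_B}\Big[K\sum_{\mathbf a\in\mathcal B}\mathrm{tr}\big(\gamma_{\mathbf a}e^{-i\mathbf q\cdot\mathbf R}(1-p_{\mathbf a})e^{i\mathbf q\cdot\mathbf R}\big)+\|Z_{\mathbf q}\chi\|^2\Big]\frac{d^2q}{(2\pi)^2}. \tag{7}$$

Here $\mathbf G$ runs over the reciprocal lattice of the blocks. We insert the three terms of (7) into (3) in turn, using $F_n^2\le1$.

For the Bragg term, the unexcited product state contributes only at the reciprocal vectors of $\Lambda$, where $\tilde W$ is exponentially small in $d$. Since $\|U(\mathbf q)\|\le Cq$, (6) bounds the rest of $\bar\rho(\mathbf G)$ by $Cr_0|\mathbf G|$. Also $\sum_{\mathbf G\neq 0}\tilde W(G)G^2\le Cg\Omega_B$. The Bragg term is therefore $O(d^{-2})$.

In the second term, Taylor expansion bounds each trace by $2q^2\lambda(\gamma_{\mathbf a})+Cq^4$. By (6), the block average of $\lambda(\gamma_{\mathbf a})$ tends to $\lambda(\gamma)$. We have

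$$\int\tilde Wq^2\frac{d^2q}{(2\pi)^2}=2g,\qquad \int\tilde Wq^4d^2q=O(d^{-2}).$$

This term thus contributes at most $4\pi gK\lambda(\gamma)/\Omega+o(1)\le4\pi g\varepsilon+o(1)$.

The third term determines $\chi$. Let $D_\alpha$ be $d\Gamma(pR_\alpha p)$ minus its mean, so that $U(\mathbf q)=i\mathbf q\cdot\mathbf D+O(q^2)$. Put $w_\alpha=D_\alpha\psi\in\mathcal K'$. For continuous $\xi:[0,M]^2\to\mathcal K'$, define

$$b_d^\dagger(\xi)=\frac{\sqrt\Omega}{d}\sum_{\mathbf a\in\mathcal B}|\xi(\mathbf a/d)\rangle\langle\psi|_{\mathbf a}.$$

These operators commute with each other. On vectors with a bounded number of excitations, $[b_d(\xi),b_d^\dagger(\xi')]$ is a Riemann sum for $\int\langle\xi,\xi'\rangle$, plus $O(d^{-2})$. Their moments in the unexcited state therefore converge to those of boson operators $b^\dagger(\xi)$ in the vacuum, as in the Holstein–Primakoff approximation [17].

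On the same vectors, a continuous vector field $\mathbf f$ satisfies

$$\frac{\sqrt\Omega}{d}\sum_{\mathbf a}\mathbf f(\mathbf a/d)\cdot\mathbf D_{\mathbf a}=b_d^\dagger(\mathbf f\cdot\mathbf w)+b_d(\bar{\mathbf f}\cdot\mathbf w)+O(d^{-1}).$$

Write $\Phi(\mathbf f)=b^\dagger(\mathbf f\cdot\mathbf w)+b(\bar{\mathbf f}\cdot\mathbf w)$ for the limiting field.

Let $\Xi$ be a unit boson vector obtained from the vacuum by an even polynomial of degree at most $r_0$ in finitely many $b^\dagger(\xi_i)$. Define $\chi$ by the same polynomial in the $b_d^\dagger(\xi_i)$, and normalize. Set $\mathbf q=\mathbf k/d$. By (6), $\|Z_{\mathbf q}\chi\|\le Ck$, and the $O(q^2)$ part of $U$ contributes only $O(k^2/d)$ to $Z_{\mathbf q}\chi$. By dominated convergence, the bound from the third term tends to

$$I(\Xi)=\frac{g}{2\Omega M^2}\int d^2k\,\frac{e^{-k}}{k}\,\big\|\Phi(\mathbf ke^{i\mathbf k\cdot\mathbf x})\Xi\big\|^2. \tag{8}$$

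We now make (8) small. For real vector fields,

$$\mathrm{Im}\int\langle\mathbf f\cdot\mathbf w,\mathbf f'\cdot\mathbf w\rangle=\mathrm{Im}\langle w_1,w_2\rangle\int(f_1f_2'-f_2f_1').$$

This vanishes when both fields are gradients of compactly supported functions. Let $\mathcal L$ be a finite-dimensional real space of such gradients. The real space $\{\mathbf f\cdot\mathbf w:\mathbf f\in\mathcal L\}$ then has a basis $\xi_i$ that is orthonormal for the complex inner product.

Let $\Xi_\tau$ be the squeezed vacuum in which each $b(\xi_i)+b^\dagger(\xi_i)$ has variance $\tau<1$ and its conjugate has variance $1/\tau$. With $c_w=\|w_1\|^2+\|w_2\|^2$,

$$\|\Phi(\mathbf f)\Xi_\tau\|^2\le\begin{cases}c_w\tau\|\mathbf f\|_2^2,&\mathbf f\in\mathcal L,\\ c_w\tau^{-1}\|\mathbf f\|_2^2,&\mathbf f\text{ any real field.}\end{cases} \tag{9}$$

Take a smooth cutoff $\vartheta$, compactly supported in the square, equal to one at distance at least one from its boundary, and with gradient bounded independently of $M$. Then

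$$\|\nabla(\vartheta e^{i\mathbf k\cdot\mathbf x})\|_2^2\le CM^2(1+k^2),\qquad \|\mathbf ke^{i\mathbf k\cdot\mathbf x}+i\nabla(\vartheta e^{i\mathbf k\cdot\mathbf x})\|_2^2\le CM(1+k^2).$$

Choose $\mathcal L$ to approximate the real and imaginary parts of $\nabla(\vartheta e^{i\mathbf k\cdot\mathbf x})$, with squared error at most $M$ after integration against $e^{-k}d^2k/k$. Separability and dominated convergence make this possible. Equations (8) and (9) give

$$I(\Xi_\tau)\le\frac{Cgc_w}{\Omega}\Big(\tau+\frac1{\tau M}\Big),$$

with an absolute constant $C$. Taking $\tau=M^{-1/2}$ and $M$ large makes this less than $\varepsilon/2$.

The vector $\Xi_\tau$ contains only even boson numbers and has finite mean boson number. Its normalized truncation $\Xi$ at a large $r_0$ is therefore of the required form and has $I(\Xi)\le\varepsilon$. Altogether,

$$\limsup_{d\to\infty}\mathcal E_V(\omega_d)\le e_u(\nu)+(2+4\pi g)\varepsilon.$$

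All the estimates are uniform as $l_x$ ranges over a compact interval, and hence for $\nu$ near $\nu_0$. Since $\varepsilon$ is arbitrary, a finite covering completes the proof. ∎

*Proof of Theorem 1.* Lemma 1 gives $u$ with $\tilde u\ge0$ and $\|u-v\|\le\varepsilon/2$. Since $u$ is smooth, radial and rapidly decaying, $|u'(r)|\le g_0r(1+r^2)^{-3/2}$ for some $g_0$. For $d\ge1$,

$$W'(r)=-gr(1+r^2/d^2)^{-3/2}\le-gr(1+r^2)^{-3/2}.$$

Any $g>g_0$ makes $V$ strictly decreasing. It is positive because it vanishes at infinity, and $\tilde V\ge\tilde W>0$.

Every homogeneous state satisfies $\mathcal E_V\ge\mathcal H_v-\varepsilon/2$, which gives the lower bound. Proposition 1 gives the upper bound for large $d$. Combining the two gives the statement about ground states. ∎

We next specialize to the hard-core model, for which $\mathcal H_v=P_1=2\omega(c_0^\dagger c_0c_1^\dagger c_1)$.

Consider a sphere with $Q=3(N-1)$ flux quanta. Read a local observable $A$ in the orbitals at the north pole, and let $\bar A$ be its rotation average. By Schur's lemma, the particle number and the hard-core Hamiltonian are

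$$\mathcal N=(Q+1)\overline{c_0^\dagger c_0},\qquad H=(2Q-1)\overline{c_0^\dagger c_0c_1^\dagger c_1}.$$

Zero modes of $H$ have at most $N$ particles. We use two results of Ref. [5], valid for all large $N$ with constants independent of $N$.

(A) *Local energy descent.* There are constants $\kappa_0>0$ and $k_0$, and operators $J_y$ that each remove between two and $k_0$ particles, such that

$$\int J_y^\dagger J_y\,dy=H,\qquad \int J_y^\dagger HJ_y\,dy\le H^2-\kappa_0H.$$

The $J_y$ are uniformly localized. We use this only through the resulting bound $\int\|[Q\bar A,J_y]\|^2dy\le C_AQ$.

(B) *Zero-mode estimate.* In a normalized zero mode with $N'$ particles, the expectation of $Q\bar A$ differs from its Laughlin value $Q\langle A\rangle_{L,Q}$ by at most $C_A(N-N')$.

**Lemma 3.** *With $\kappa=\kappa_0/k_0$, every homogeneous state satisfies*

$$P_1\ge\kappa(\nu-\tfrac13),\qquad |\omega(A)-\omega_L(A)|\le C_A\big(\sqrt{P_1}+|\nu-\tfrac13|\big). \tag{10}$$

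*There is a homogeneous state with $\nu=1/3$ and $P_1=0$.*

*Proof.* Following Ref. [5], evolve a spherical state $\sigma$ of energy $E$ by the Lindblad equation with jump operators $J_y$. By (A), the energy at time $t$ is at most $Ee^{-\kappa_0t}$, and the total expected particle loss is at most $E/\kappa$. Cauchy–Schwarz gives

$$\Big|\frac{d}{dt}\sigma_t(Q\bar A)\Big|\le C_A\sqrt{QE}\,e^{-\kappa_0t/2}.$$

Any limiting state consists of zero modes. With (B), we conclude that

$$\sigma(\mathcal N)-E/\kappa\le N,\qquad |\sigma(\bar A)-\langle A\rangle_{L,Q}|\le C_A\Big[\sqrt{E/Q}+\frac{N-\sigma(\mathcal N)+E/\kappa}{Q}\Big]. \tag{11}$$

To transfer a homogeneous state $\omega$ to the sphere, divide the sphere into the Voronoi patches of a maximal $b$-separated set. Restrict a lowest-level wave function to each patch. Carry it to a separate copy of the plane by the area-preserving azimuthal projection in the symmetric gauge, and project onto the planar lowest level. This map is a contraction. As in Lemma 2, it turns a product of copies of $\omega$ into a spherical state $\sigma$.

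All but a fraction $O(b^{-1/2})$ of the sphere lies at distance at least $\sqrt b$ from the patch boundaries. Each fixed orbital centered at such a point is mapped to the corresponding planar orbital, up to a gauge transformation and a rotation. The error vanishes as $Q\to\infty$ and then $b\to\infty$. In this limit $\sigma(\bar A)\to\omega(A)$, and in particular $\sigma(\mathcal N)/Q\to\nu$ and $E/Q\to P_1$. Thus (11) gives the first inequality in (10), and also

$$\limsup_{Q\to\infty}|\omega(A)-\langle A\rangle_{L,Q}|\le C_A\big(\sqrt{P_1}+|\nu-\tfrac13|\big).$$

Finally, take a weak limit point of the spherical Laughlin states. It is homogeneous, because rotations through angles of order $Q^{-1/2}$ converge to magnetic translations. It has $\nu=1/3$ and $P_1=0$. Applying the last bound to this state shows that $\langle A\rangle_{L,Q}$ converges, which completes (10). ∎

*Proof of Theorem 2.* Apply Theorem 1 to the hard-core model. By Lemma 3, $e_v(1/3)=0$ and $e_v(\nu)\ge\kappa\max(\nu-1/3,0)$. A ground state at $1/3$ therefore has $P_1\le2\varepsilon$, and (10) gives (a) for small $\varepsilon$.

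If $\nu$ minimizes $E_V(\nu)-\mu\nu$, comparison with filling $1/3$ gives

$$\delta\,|\nu-\tfrac13|\le e_v(\nu)-\mu(\nu-\tfrac13)\le2\varepsilon.$$

This gives (b) when $\varepsilon\le\delta^2/2$. Particle-hole conjugation sends $\nu$ to $1-\nu$ and $P_1$ to $P_1+2(1-2\nu)$. The same argument therefore applies at $2/3$, with $\mu$ replaced by $4-\mu$. ∎

These results bear on the scaled pseudopotentials $f_m=(V_3-V_m)/(V_1-V_3)$, which Refs. [6,16] use to measure the distance from the Laughlin state. For the potentials of Theorem 2, $f_5$ is close to $4g/(1+4g)$ and so is not small. Yet the ground state is arbitrarily close to Laughlin's. A sharper measure should ignore terms linear in $m$. The combination

$$\Delta=V_1-4V_3+5V_5-2V_7$$

does so. It equals one for the hard-core model plus any linear term. It also shows that the short-range part of (1) cannot be replaced by a choice of quantum well.

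**Proposition 2.** *In the first excited LL, $\Delta<0$ for the Coulomb interaction with any transverse density profile, with or without parallel metallic gates.*

*Proof.* Expand the electrostatic Green function in transverse modes. Then $\tilde V$ is a positive superposition of functions $(q^2+k_z^2)^{-1}$, and hence of Gaussians $4\pi e^{-sq^2}$ with $s>0$. For one Gaussian, (4) gives

$$V_m=(1+\tfrac12\partial_s)^2\frac{s^m}{(1+s)^{m+1}}.$$

Substituting $m=1,3,5,7$ yields

$$\Delta=-\frac{s\,(8s^6-16s^5+42s^4-34s^3-9s^2+28s+9)}{2(1+s)^{10}}.$$

The polynomial in parentheses equals

$$(8s^4+34s^2)(s-1)^2+s(34s^2-43s+28)+9.$$

It is positive for $s>0$, since $43^2<4\cdot34\cdot28$. ∎

Theorem 1 also has consequences for the other fractions. Take $v$ to be the lowest-LL Coulomb interaction, with any thickness, screened by two gates at any finite distance. Its pseudopotentials decay faster than any power, so $\|v\|<\infty$. Its energy curve is then reproduced in every LL by a purely repulsive potential. Every cusp that this curve has, at $2/5$, $3/7$ or elsewhere, reappears to any prescribed accuracy at $2n+2/5$, $2n+3/7$, and so on. No fraction can therefore be excluded, at this level of accuracy, on the basis of the LL index and repulsiveness alone. The absence of a Jain state at $12/5$, or of FQHE in high LLs, must depend on the particular shape of the interaction.

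Setting $u=0$ in Proposition 1 gives a statement about the unmodified interaction $1/\sqrt{r^2+d^2}$. In every LL and at every fixed fractional filling, its energy (3) is $o(d^{-3})$, whereas $V_1-V_3\sim4d^{-3}$. The correlation energy thus becomes negligible on the scale $V_1-V_3$ in very thick layers. This is consistent with the loss of the FQHE found numerically in Ref. [16].

In conclusion, purely repulsive potentials in any LL approximate every short-range pseudopotential model in the thermodynamic limit. They yield Laughlin order and density pinning, to arbitrary accuracy, at $7/3$, $8/3$ and the corresponding fillings of all higher levels. The potentials are designed for this purpose, and we obtain no rate for the required thickness. We have not proved an exact gap for a single fixed potential. The question of a gap for the square-well Coulomb interaction of Ref. [6] remains open.

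**References**

[1] R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983); J. K. Jain, Phys. Rev. Lett. **63**, 199 (1989).

[2] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983); S. A. Trugman and S. Kivelson, Phys. Rev. B **31**, 5280 (1985).

[3] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (September 2026), github.com/openai/math, result 269.

[4] Q. Gao, arXiv:2610.12700; M. G. Scheer and E. Khalaf, arXiv:2610.18854.

[5] OpenAI, *Uniform stability of the spherical Laughlin gap*, preprint (October 2026), github.com/openai/math, result 269. Statements (A) and (B) are its local energy descent theorem and its zero-mode estimate for local observables, summarized in its Sec. 1.3.

[6] L. Belkhir and J. K. Jain, arXiv:cond-mat/9409020.

[7] M. R. Peterson, Th. Jolicoeur, and S. Das Sarma, arXiv:0801.4819.

[8] A. C. Balram *et al.*, arXiv:1302.3986; W. N. Faugno *et al.*, arXiv:2011.12195.

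[9] J. S. Xia *et al.*, Phys. Rev. Lett. **93**, 176809 (2004).

[10] A. A. Koulakov, M. M. Fogler, and B. I. Shklovskii, Phys. Rev. Lett. **76**, 499 (1996); R. Moessner and J. T. Chalker, Phys. Rev. B **54**, 5006 (1996).

[11] A. H. MacDonald and S. M. Girvin, Phys. Rev. B **33**, 4009 (1986); N. Rougerie and J. Yngvason, arXiv:1912.10904, which also discusses pseudopotentials in higher levels.

[12] J. Herzog-Arbeitman, R.-H. Liu, J. Hu, and C. Fang, arXiv:2611.25010, and references therein.

[13] A. Wójs, arXiv:cond-mat/0009046, and the earlier work with J. J. Quinn cited there.

[14] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966); E. H. Lieb, J. Math. Phys. **7**, 1016 (1966).

[15] P. K. Lam and S. M. Girvin, Phys. Rev. B **30**, 473 (1984).

[16] F. C. Zhang and S. Das Sarma, Phys. Rev. B **33**, 2903 (1986); S. He, F. C. Zhang, X. C. Xie, and S. Das Sarma, Phys. Rev. B **42**, 11376 (1990).

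[17] T. Holstein and H. Primakoff, Phys. Rev. **58**, 1098 (1940).
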